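\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\e}{{\rm e}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\hyp}{{}_2F_1}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\title{The best constant in Doob's inequality for self-similar Markov processes with jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the smallest constant $C$ such that $E[\sup_{t\leq\tau}X_t^p]\leq C\,E[X_\tau^p]$ for all bounded stopping times $\tau$, where $X$ is an arbitrary positive self-similar Markov process with finite $p$th moments. The answer was known for Brownian motion and for Bessel processes~\cite{GP1,Ped}. In general it is the infimum of a function of one variable, built from the two-sided exit probability of the L\'evy process in the Lamperti representation of $X$. We compute this function for the supremum of a stable process, where it is hypergeometric, and for the norm of an isotropic stable process in every dimension. As a consequence, stable martingales with negative jumps satisfy a one-sided Doob inequality in $L^1$, and its best constant has a closed form.
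\end{abstract}

\section{Introduction}

For $p>1$, Doob's inequality bounds the $p$th moment of the maximum of a non-negative submartingale by $(p/(p-1))^p$ times the $p$th moment of its final value. Over all submartingales this constant cannot be improved~\cite{DG}. When the process is given and only the stopping time may vary, a smaller constant may suffice and values $p\leq1$ may become possible. We find the best constant for every positive self-similar Markov process (pssMp).

Let us make the problem precise. A pssMp of index $\alpha>0$ is a standard Markov process $X=\{X_t:t\geq0\}$ on $[0,\infty)$, absorbed at $0$, such that for all $c,x>0$ the law of $\{cX_{c^{-\alpha}t}:t\geq0\}$ under $P_x$ is $P_{cx}$. We exclude the process that never moves. Stopping times refer to any filtration $\mathbb G=\{\mathcal G_t:t\geq0\}$ which satisfies the usual conditions and in which $X$ is strong Markov. A bar always denotes the running supremum, so that $\overline X_t=\sup_{s\leq t}X_s$. For $p>0$ we seek the smallest $C=C_p\in[1,\infty]$ for which
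\begin{equation}\label{problem}
E_x[\overline X_\tau^{\,p}]\leq C\,E_x[X_\tau^p]\qquad\text{for all $x>0$ and all bounded stopping times $\tau$.}
\end{equation}

The main examples come from an $\alpha$-stable L\'evy process $Z$ with $0<p<\alpha<2$. Here we ask for the best constants in
\begin{align}
E\Big[\sup_{t\leq\tau}(Z_t^+)^p\Big]&\leq C\,E\big[(Z_\tau^+)^p\big]&&\text{($Z$ real-valued)},\label{problem1}\\
E\Big[\sup_{t\leq\tau}|Z_t|^p\Big]&\leq C\,E\big[|Z_\tau|^p\big]&&\text{($Z$ isotropic in $\R^d$)},\label{problem2}
\end{align}
again over bounded stopping times. In these two problems $Z$ is not absorbed.

For continuous paths the matter is settled. Brownian motion requires Doob's constant; see Graversen and Peskir~\cite{GP1}, who also give the sharp dependence on the starting point. Pedersen~\cite{Ped} proved that a Bessel process of dimension $d$ has
\begin{equation}\label{bessel}
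C_p=\Big(\frac{p}{p+d-2}\Big)^{p/(2-d)},\qquad p>(2-d)^+.
\end{equation}
Results of this kind are obtained from an optimal stopping problem for $(X,\overline X)$ whose boundary solves an ordinary differential equation~\cite{DSS,Pes}. Scale functions carry that theory over to spectrally negative L\'evy processes~\cite{Ott,KO}. In all these works the maximum moves continuously. If $X$ can jump upwards, then the maximum grows by overshoots whose law depends on the stopping rule. To our knowledge, the best constant has not been found for any stable process with $\alpha<2$, nor for any pssMp with jumps in both directions.

We show that $C_p$ is finite exactly when $\psi(p)>0$, and that in this case
\[
C_p=\frac{p}{\psi(p)}\,\inf_{K>0}\int_{(-\infty,-K]}\e^{-pz}\,(Lh_K)({\rm d}z).
\]
Here $\psi$ and $L$ are the Laplace exponent and the generator of the L\'evy process underlying $X$, we assume $\psi(p)<\infty$, and $h_K$ is the probability that the L\'evy process leaves $[-K,0]$ upwards. No regularity of the jumps is needed. For~\eqref{problem1} and~\eqref{problem2} we evaluate the integral explicitly.

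The proof draws on three earlier ideas. We transfer the stopping problem for $(X,\overline X)$ to a L\'evy process by the Lamperti transformation~\cite{Lam}, as in~\cite[Section~4]{BKO} and, for Bessel processes, in~\cite{GP2}. We bound the probability of passing each level separately and then integrate over levels. For martingales this is a known route to Doob's inequality; see~\cite{OST}. Finally, the function that we use at each level is a condenser potential, an object studied probabilistically in~\cite{CG}. The new point is that, with this choice, stopping at a proportional drawdown turns the bounds at all levels into equalities at once, whatever the overshoots.

\section{Preliminaries}

\subsection{Killed L\'evy processes and their generators}

Let $\xi$ be a L\'evy process with triplet $(\gamma,\sigma,\Pi)$ in a right-continuous filtration $\mathbb H$, sent to $-\infty$ at rate $q\geq0$. We exclude the constant process. Write $\P_z$ for its law when started from $z$, and $\P=\P_0$. All functions are given the value $0$ at $-\infty$. For $f\in C_b^\infty(\R)$ put
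\[
Lf(z)=\gamma f'(z)+\frac{\sigma^2}{2}f''(z)+\int_\R\big(f(z+y)-f(z)-yf'(z)1_{\{|y|<1\}}\big)\Pi({\rm d}y)-qf(z).
\]
Dynkin's formula states that $\E_z[f(\xi_\nu)]=f(z)+\E_z[\int_0^\nu Lf(\xi_u)\dd u]$ for bounded stopping times $\nu$.

The Laplace exponent is $\psi(\theta)=\log\E[\e^{\theta\xi_1}]$. Suppose that $p>0$ and $\psi(p)<\infty$. For any stopping time $\nu$ define
\[
S(\nu)=\E\big[\e^{p\overline\xi_\nu}\big],\qquad J(\nu)=\E\Big[\int_0^\nu\e^{p\xi_u}\dd u\Big].
\]
For deterministic $t$ we have $S(t)<\infty$: delete the killing and the jumps below $-1$, and apply~\cite[Theorem~25.18]{Sato}. If $S(\nu)<\infty$, then on $\{\nu=\infty\}$ the process $\xi$ is bounded above and hence tends to $-\infty$. We therefore put $\xi_\infty=-\infty$. Stopping the martingale $\e^{p\xi_t}-\psi(p)\int_0^t\e^{p\xi_u}\dd u$ at $\nu\wedge n$ and letting $n\to\infty$ gives
\begin{equation}\label{wald}
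\E[\e^{p\xi_\nu}]=1+\psi(p)J(\nu)\qquad\text{if $\psi(p)>0$ and $S(\nu)<\infty$.}
\end{equation}

For a bounded Borel function $f$, we regard $Lf$ as the distribution $\langle Lf,\phi\rangle=\int fL^*\phi$, where $L^*$ is the generator of $-\xi$ killed at rate $q$. Then $L(f*\eta)=(Lf)*\eta$ for $\eta\in C_c^\infty(\R)$. We write $\tilde f(\theta)=\int_\R\e^{-\theta z}f(z)\dd z$, and similarly for measures.

\begin{lem}\label{gen}
Let $f$ be a bounded Borel function.
\begin{enumerate}
\item[(i)] Let $O\subset\R$ be open. Suppose that $\E_z[f(\xi_\nu)]\geq f(z)$ for all $z\in O$ and all bounded stopping times $\nu$ not exceeding the exit time from $O$. Then $Lf\geq0$ on $O$.
\item[(ii)] Suppose that $\psi(\theta)<\infty$ and $f\in L^1(\e^{-\theta z}{\rm d}z)$. Then, for $\eta\in C_c^\infty(\R)$, the function $L(f*\eta)$ lies in $L^1(\e^{-\theta z}{\rm d}z)$ and has transform $\psi(\theta)\tilde f(\theta)\tilde\eta(\theta)$.
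\end{enumerate}
\end{lem}

\begin{proof}
(i) Take $0\leq\phi\in C_c^\infty(O)$ and put $F(x)=\int f(z+x)\phi(z)\dd z$. Then $F\in C_b^\infty(\R)$ and $LF(0)=\langle Lf,\phi\rangle$. Let $\nu$ be the exit time from $[-\varepsilon,\varepsilon]$, where $0<\varepsilon<{\rm dist}({\rm supp}\,\phi,\R\setminus O)$. By hypothesis $\E[F(\xi_{\nu\wedge t})]\geq F(0)$, so $\E[\int_0^{\nu\wedge t}LF(\xi_u)\dd u]\geq0$. Divide by $t$ and let $t\downarrow0$.

(ii) All derivatives of $f*\eta$ lie in $L^1(\e^{-\theta z}{\rm d}z)$, and $\int_{|y|\geq1}\e^{\theta y}\Pi({\rm d}y)<\infty$. Using Taylor's formula for $|y|<1$, we may therefore apply Fubini's theorem to the definition of $L$. This produces the L\'evy--Khintchine formula for $\psi(\theta)$.
\end{proof}

\subsection{The two-sided exit probability}

Let $T_r^+=\inf\{u\geq0:\xi_u>r\}$ and $T_r^-=\inf\{u\geq0:\xi_u<r\}$. For $K>0$ abbreviate $T^+=T_0^+$ and $T^-=T^-_{-K}$. At least one of these two times is finite almost surely. Define
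\[
h_K(z)=\P_z[T^+<T^-],\qquad z\in\R.
\]
This function is non-decreasing, vanishes on $(-\infty,-K)$ and equals $1$ on $(0,\infty)$.

\begin{lem}\label{condenser}
There are non-negative Radon measures $\mu_K^-$ on $(-\infty,-K]$ and $\mu_K^+$ on $[0,\infty)$ such that $Lh_K=\mu_K^--\mu_K^+$. On $(-\infty,-K)$ the measure $\mu_K^-$ has density $z\mapsto\int h_K(z+y)\Pi({\rm d}y)$. If $\theta>0$ and $\psi(\theta)<\infty$, then $\tilde\mu_K^\pm(\theta)<\infty$ and
\begin{equation}\label{transform}
\tilde\mu_K^-(\theta)-\tilde\mu_K^+(\theta)=\psi(\theta)\tilde h_K(\theta).
\end{equation}
\end{lem}

\begin{proof}
Let $\nu\leq T^+$ be a bounded stopping time. If a path satisfies $T^+<T^-$, then so does the path shifted by $\nu$. By the strong Markov property, $h_K(z)\leq\E_z[h_K(\xi_\nu)]$. The same argument for the event $\{T^-<T^+\}$ gives the opposite inequality when $\nu\leq T^-$. By Lemma~\ref{gen}(i), $Lh_K\geq0$ on $(-\infty,0)$ and $Lh_K\leq0$ on $(-K,\infty)$. These intervals cover $\R$, and $Lh_K=0$ on their intersection. This proves the decomposition.

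For a test function $\phi$ supported in $(-\infty,-K)$, we have $L^*\phi(z)=\int\phi(z-y)\Pi({\rm d}y)$ on the support of $h_K$, which gives the density. Finally, let $\eta$ be a smooth probability density supported in $(0,K)$. The functions $\mu_K^-*\eta$ and $\mu_K^+*\eta$ have disjoint supports, so the last assertion follows from Lemma~\ref{gen}(ii).
\end{proof}

The measure $\mu_K^-$ may have an atom at $-K$. The next lemma will rule this out for stable processes with upward jumps.

\begin{lem}\label{noatom}
Suppose that $\sigma=0$ and $\int_{|y|<1}|y|^\beta\Pi({\rm d}y)<\infty$ for some $\beta\in[1,2)$. If $h_K(-K+u)=O(u^s)$ as $u\downarrow0$ for some $s\in(\beta-1,1]$, then $\mu_K^-(\{-K\})=0$.
\end{lem}

\begin{proof}
Take $\phi\in C_c^\infty(-1,1)$ with $0\leq\phi\leq1=\phi(0)$, and put $\phi_\varepsilon(z)=\phi((z+K)/\varepsilon)$. For $\varepsilon<K$,
\[
\mu_K^-(\{-K\})\leq\int_{-K}^\infty h_K(z)L^*\phi_\varepsilon(z)\dd z.
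\]
The difference $\phi_\varepsilon(z-y)-\phi_\varepsilon(z)+y\phi_\varepsilon'(z)$ is bounded in modulus by a constant times $|y/\varepsilon|\wedge|y/\varepsilon|^2\leq|y/\varepsilon|^\beta$. Hence $\|L^*\phi_\varepsilon\|_\infty=O(\varepsilon^{-\beta})$, and the interval $[-K,-K+2\varepsilon]$ contributes $O(\varepsilon^{1+s-\beta})$. The rest of the integral equals
\[
\int\phi_\varepsilon(w)\int h_K(w+y)1_{\{w+y>-K+2\varepsilon\}}\Pi({\rm d}y)\dd w
=O\Big(\varepsilon\int_{y>\varepsilon}(1\wedge y^s)\Pi({\rm d}y)\Big),
\]
which is also $O(\varepsilon^{1+s-\beta})$. Let $\varepsilon\downarrow0$.
\end{proof}

\subsection{The Lamperti transformation}

Let $X$ be a pssMp with absorption time $\zeta$, and put $\varphi(t)=\int_0^{t\wedge\zeta}X_s^{-\alpha}\dd s$. Lamperti's theorem (\cite{Lam}; see also~\cite[Theorem~13.1]{Kyp}) states that, under $P_x$,
\[
X_t=x\exp(\xi_{\varphi(t)}),\qquad t\geq0,
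\]
where $\xi$ is a possibly killed L\'evy process started from $0$ whose law does not depend on $x$. The inverse clock is $I_u=x^\alpha\int_0^u\e^{\alpha\xi_s}\dd s$, and $I_\infty=\zeta$ is finite when $\xi$ is killed or tends to $-\infty$.

We take $\mathcal H_u=\mathcal G_{I_u}$. The strong Markov property at $I_u$ and scaling show that $\xi$ is a L\'evy process in this filtration. If $\tau$ is a $\mathbb G$-stopping time, then $\varphi(\tau)$ is an $\mathbb H$-stopping time. If $\nu$ is an $\mathbb H$-stopping time, then $I_\nu$ is a $\mathbb G$-stopping time.

\section{Main results}

\subsection{Positive self-similar Markov processes}

We assume that $\psi(p)<\infty$. This is the natural setting for~\eqref{problem}, since it is equivalent to $E_x[X_t^p]<\infty$; see~\cite{CLP}. For $K\geq0$ introduce the drawdown time $\tau_K=\inf\{t\geq0:X_t\leq\e^{-K}\overline X_t\}$, and let
\[
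K^*=\sup\big\{K\geq0:E_1[\overline X_{\tau_K}^{\,p}]<\infty\big\}.
\]
When $\psi(p)>0$, define
\[
C(K)=\frac{p\,\tilde\mu_K^-(p)}{\psi(p)},\qquad B(K)=\frac{p\,\tilde\mu_K^+(p)}{\psi(p)},\qquad K>0.
\]

\begin{theorem}\label{main}
Let $X$ be a pssMp, and let $p>0$ satisfy $\psi(p)<\infty$. If $\psi(p)\leq0$, then $C_p=\infty$. If $\psi(p)>0$, then $K^*<\infty$ and
\[
C_p=\inf_{K>0}C(K)=\lim_{K\downarrow K^*}C(K).
\]
Moreover, for all $K>0$, $x>0$ and bounded stopping times $\tau$,
\begin{equation}\label{family}
E_x[\overline X_\tau^{\,p}]\leq C(K)E_x[X_\tau^p]-B(K)x^p<\infty.
\end{equation}
If $0<K<K^*$, the two sides of the first inequality in~\eqref{family} are equal for $\tau=\tau_K$.
\end{theorem}

\begin{rem}
The index $\alpha$ does not enter the answer. The proof shows that $C_p$ is also the best constant in Doob's inequality for the exponential L\'evy process $\e^\xi$.
\end{rem}

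\subsection{Stable processes}

First let $Z$ be a real strictly $\alpha$-stable process with non-monotone paths and $0<\alpha<2$, symmetric if $\alpha=1$. With $\rho=P[Z_1>Z_0]$, put
\[
a=\alpha(1-\rho),\qquad b=\alpha\rho.
\]
Both numbers lie in $(0,1]$. We have $a=1$ exactly when there are no negative jumps, and $b=1$ exactly when there are no positive jumps.

\begin{theorem}\label{onesided}
Let $0<p<\alpha$ and fix any starting point for $Z$. Inequality~\eqref{problem1} holds with a finite constant if and only if $p>a$. The best constant is then
\[
C_p=\frac{\Gamma(\alpha)\Gamma(p-a)}{\Gamma(b)\Gamma(p)}\;k_*^{\,a-p}\;\hyp(a,\alpha-p;1+a-p;k_*),
\]
where $k_*$ is the unique root in $(0,1)$ of $\hyp(a,\alpha-p;a-p;k)=0$.
\end{theorem}

Next let $Z$ be an isotropic $\alpha$-stable process in $\R^d$, with $d\geq1$ and $0<\alpha<2$. Put $\delta=d-\alpha$, $\lambda_0=(\alpha-d)^+$ and $\lambda_n=2n$ for $n\geq1$. Define
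\[
\kappa(\lambda)=\frac{(\lambda+\lambda_0)\,\Gamma((\lambda+\alpha)/2)}{2\,\Gamma(1+\lambda/2)},\qquad w_n=\kappa(\lambda_n+\delta),
\]
and, with $(x)_n$ denoting the rising factorial,
\[
u_0=\frac{2\,\Gamma(1-\lambda_0/2)}{\Gamma((\alpha-\lambda_0)/2)},\qquad
u_n=\frac{2\,(1-\alpha/2)_n}{n!\,\Gamma(\alpha/2)}\cdot\frac{2n}{2n-\lambda_0},\quad n\geq1.
\]
For $\delta\neq0$ and $0<k<1$, let $M$ be the infinite matrix with positive entries
\[
M_{nm}=\frac{u_nw_m\,k^{\lambda_m+\delta/2}}{\lambda_n+\lambda_m+\delta},\qquad n,m\geq0,
\]
and set
\[
v_n(k)=\begin{cases}\sum_{j\geq0}(M^{2j})_{n0},&\delta>0,\\[2pt]
k^{\delta/2}\sum_{j\geq0}(M^{2j+1})_{n0},&\delta<0.\end{cases}
\]

\begin{theorem}\label{isotropic}
Let $0<p<\alpha$ and fix any starting point for $Z$. Inequality~\eqref{problem2} holds with a finite constant if and only if $p>\alpha-d$. If $\alpha\neq d$, the best constant is then
\[
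C_p=\frac{p}{\kappa(p+\delta)}\inf_{0<k<1}\sum_{n\geq0}\frac{v_n(k)\,w_n\,k^{\lambda_n-p}}{p-\lambda_n},
\]
and all the series involved converge absolutely. If $\alpha=d=1$, the best constant is
\[
C_p=\cot\Big(\frac{\pi p}{2}\Big)\inf_{0<k<1}
\frac{\int_0^kx^{-p}\,\big((k^2-x^2)(1-x^2)\big)^{-1/2}\dd x}{\int_k^1\big((x^2-k^2)(1-x^2)\big)^{-1/2}\dd x}.
\]
\end{theorem}

\begin{rem}
The case $d=1<\alpha$ is the classical two-sided Doob inequality for symmetric stable martingales. For asymmetric $Z$ the process $|Z|$ is not Markov, and we treat only the one-sided inequality~\eqref{problem1}.
\end{rem}

Sections~\ref{reduction} and~\ref{key} prepare the proofs, which are completed in Section~\ref{proofs}. Cases with simpler closed forms are collected in Section~\ref{examples}.

\section{Reduction to a problem for L\'evy processes}\label{reduction}

\subsection{Reduction of problem~\eqref{problem}}

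\begin{lem}\label{red1}
Let $\psi(p)<\infty$ and $x>0$.
\begin{enumerate}
\item[(i)] If $\tau$ is a bounded $\mathbb G$-stopping time and $\nu=\varphi(\tau)$, then $E_x[\overline X_\tau^{\,p}]=x^pS(\nu)$ and $E_x[X_\tau^p]=x^p\E[\e^{p\xi_\nu}]$. If in addition $\psi(p)>0$, then $J(\nu)<\infty$.
\item[(ii)] If~\eqref{problem} holds with a finite constant $C$, then $S(\nu)\leq C\,\E[\e^{p\xi_\nu}]$ for every $\mathbb H$-stopping time $\nu$ with $S(\nu)<\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
The two identities in (i) are the Lamperti transformation. For (ii), apply~\eqref{problem} to $I_\nu\wedge n$ and use dominated convergence.

It remains to show that $J(\varphi(t))<\infty$ when $\psi(p)>0$. By scaling we may take $x=1$. Choose a non-negative $f\in C_b^\infty(\R)$ with $f(z)=\e^{pz}$ for $z\leq0$. If $\ell$ is large enough, then
\[
Lf(z)\geq\e^{pz}\Big(\psi(p)-\int_{y>-z}\e^{py}\Pi({\rm d}y)\Big)\geq\tfrac12\psi(p)\e^{pz},\qquad z\leq-\ell.
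\]
Before time $\varphi(t)$, the process $\xi$ spends at most $\e^{\alpha\ell}t$ units of time above $-\ell$. Dynkin's formula therefore gives
\[
\tfrac12\psi(p)\,\E\Big[\int_0^{\varphi(t)\wedge n}\e^{p\xi_u}1_{\{\xi_u\leq-\ell\}}\dd u\Big]\leq\|f\|_\infty+\|Lf\|_\infty\e^{\alpha\ell}t.
\]
Write $j_n(t)=J(\varphi(t)\wedge n)\leq J(n)<\infty$. The substitution $u=\varphi(s)$ and~\eqref{wald} give
\[
\E\Big[\int_0^{\varphi(t)\wedge n}\e^{p\xi_u}1_{\{\xi_u>-\ell\}}\dd u\Big]
\leq\e^{\alpha\ell}\int_0^t\E\big[\e^{p\xi_{\varphi(s)\wedge n}}\big]\dd s
=\e^{\alpha\ell}\int_0^t\big(1+\psi(p)j_n(s)\big)\dd s.
\]
Hence $j_n(t)\leq c_1(1+t)+c_1\int_0^tj_n(s)\dd s$, with $c_1$ independent of $n$ and $t$. Gronwall's lemma bounds $j_n(t)$ uniformly in $n$, and monotone convergence finishes the proof.
\end{proof}

\subsection{Reduction of problems~\eqref{problem1} and~\eqref{problem2}}

Put $R=Z^+$ in~\eqref{problem1} and $R=|Z|$ in~\eqref{problem2}. In both cases the process $X$ obtained by stopping $R$ at its first visit to $0$ is a pssMp. The next lemma shows that the absorption makes no difference.

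\begin{lem}\label{red2}
Let $0<p<\alpha$ and $C<\infty$, and fix the starting point of $Z$. Consider the statement
\begin{equation}\label{forR}
E[\overline R_\tau^{\,p}]\leq C\,E[R_\tau^p]\qquad\text{for all bounded stopping times $\tau$.}
\end{equation}
\begin{enumerate}
\item[(i)] If $X$ satisfies~\eqref{problem} with constant $C$ for every choice of $\mathbb G$, then~\eqref{forR} holds.
\item[(ii)] If~\eqref{forR} holds, then $S(\nu)\leq C\,\E[\e^{p\xi_\nu}]$ for every stopping time $\nu$ of the natural filtration of $\xi$ with $S(\nu)<\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Fix $\varepsilon>0$. Let $\zeta_0=0$ and, for $j\geq1$,
\[
\sigma_j=\inf\{t\geq\zeta_{j-1}:R_t>\varepsilon\},\qquad\zeta_j=\inf\{t\geq\sigma_j:R_t=0\}.
\]
Since paths are c\`adl\`ag, $\sigma_j\to\infty$. Applying~\eqref{problem} conditionally on the past at $\sigma_j$ gives
\[
E\Big[\sup_{\sigma_j\leq t\leq\tau\wedge\zeta_j}R_t^p;\ \sigma_j\leq\tau\Big]\leq C\,E[R_\tau^p;\ \sigma_j\leq\tau<\zeta_j].
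\]
Outside the intervals $[\sigma_j,\zeta_j]$ we have $R\leq\varepsilon$. Summing over $j$ yields $E[\overline R_\tau^{\,p}]\leq\varepsilon^p+C\,E[R_\tau^p]$, and $\varepsilon$ is arbitrary.

(ii) On $\{R_1=0\}$ put $\tau=1$. On $\{R_1>0\}$ put $\tau=1+I_\nu$, where $I_\nu$ is computed from the process $R_{1+\cdot}$ absorbed at $0$. The Markov property at time $1$ gives $E[R_\tau^p]=E[R_1^p]\,\E[\e^{p\xi_\nu}]$ and
\[
E[R_1^p]S(\nu)\leq E[\overline R_\tau^{\,p}]\leq E[\overline R_1^{\,p}]+E[R_1^p]S(\nu)<\infty.
\]
Apply~\eqref{forR} to $\tau\wedge n$, let $n\to\infty$, and divide by $E[R_1^p]\in(0,\infty)$.
\end{proof}

\section{The maximal inequality for L\'evy processes}\label{key}

Self-similarity plays no part in this section. Throughout, $\xi$ starts from $0$, and $p>0$ satisfies $\psi(p)<\infty$.

\subsection{Setting and formulation}

In view of~\eqref{wald}, our task is to find how fast $S(\nu)$ can grow relative to $J(\nu)$. Let $Y=\overline\xi-\xi$, which equals $+\infty$ after killing, and put
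\[
D_K=\inf\{u\geq0:Y_u\geq K\},\qquad K\geq0.
\]
Since $\tau_K=I_{D_K}$, we have $K^*=\sup\{K\geq0:S(D_K)<\infty\}$. Note that $S(D_K)$ is non-decreasing in $K$. Also, $S(D_K)<\infty$ implies $D_K<\infty$ almost surely, because on $\{D_K=\infty\}$ we would have $\xi_u\to-\infty$ and so $Y_u\to\infty$. For $K>0$ write
\[
A(K)=p\,\tilde h_K(p),\qquad c(K)=p\,\tilde\mu_K^-(p).
\]

The function $h_K$ need not be continuous, so we smooth it. For $0<\varepsilon<K$ let $\eta$ be a smooth probability density supported in $(0,\varepsilon)$, and put
\[
g=h_K*\eta,\qquad m^\pm=\mu_K^\pm*\eta.
\]
Then $g\in C_b^\infty(\R)$, $0\leq g\leq1$ and $Lg=m^--m^+$. Furthermore,
\begin{equation}\label{supports}
\begin{aligned}
g&=0\ \text{ on }(-\infty,-K],&\qquad g&=1\ \text{ on }[\varepsilon,\infty),\\
m^-&=0\ \text{ on }[-K+\varepsilon,\infty),&m^+&=0\ \text{ on }(-\infty,0],
\end{aligned}
\end{equation}
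and
\begin{equation}\label{smoothed}
p\,\tilde g(p)=A(K)\tilde\eta(p),\qquad p\,\tilde m^-(p)=c(K)\tilde\eta(p),\qquad\e^{-p\varepsilon}\leq\tilde\eta(p)\leq1.
\end{equation}

\subsection{Solution}

We first show that every $K$ gives an upper bound.

\begin{lem}\label{upper}
For every $K>0$ and every stopping time $\nu$, we have $S(\nu)\leq A(K)+c(K)J(\nu)$.
\end{lem}

\begin{proof}
By monotone convergence we may assume that $\nu$ is bounded. Fix a level $r>0$. On $\{\overline\xi_\nu>r\}$ we have $T_r^+\leq\nu$ and $g(\xi_{T_r^+}-r+\varepsilon)=1$. Since $Lg\leq m^-$ and $m^-\geq0$, Dynkin's formula gives
\[
\P[\overline\xi_\nu>r]\leq\E\big[g(\xi_{\nu\wedge T_r^+}-r+\varepsilon)\big]
\leq g(\varepsilon-r)+\E\Big[\int_0^\nu m^-(\xi_u-r+\varepsilon)\dd u\Big].
\]
The inequality between the outer terms also holds for $r\leq0$, since then $g(\varepsilon-r)=1$. Integrate it over $r\in\R$ against $p\e^{pr}\dd r$. By~\eqref{smoothed}, this gives $S(\nu)\leq\e^{p\varepsilon}\big(A(K)+c(K)J(\nu)\big)$. Let $\varepsilon\downarrow0$.
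\end{proof}

Little is lost in this bound if we stop when the drawdown is close to $K$.

\begin{lem}\label{lower}
Let $0<\varepsilon<K$ and $0\leq K'\leq K-\varepsilon$. Let $\nu$ be an almost surely finite stopping time with $\nu\leq D_{K-\varepsilon}$ and $Y_\nu\geq K'$. Then
\[
\e^{p(K-K'+\varepsilon)}S(\nu)\geq A(K)+c(K)J(\nu).
\]
\end{lem}

\begin{proof}
Fix $r>0$. For $u<T_r^+$ we have $Lg(\xi_u-r)=m^-(\xi_u-r)\geq0$ by~\eqref{supports}. Apply Dynkin's formula at $\nu\wedge T_r^+\wedge n$ and let $n\to\infty$ to get
\[
\E\big[g(\xi_{\nu\wedge T_r^+}-r)\big]=g(-r)+\E\Big[\int_0^{\nu\wedge T_r^+}m^-(\xi_u-r)\dd u\Big].
\]
If $T_r^+\leq u<\nu$, then $\overline\xi_u\geq r$ and $Y_u<K-\varepsilon$, so $m^-(\xi_u-r)=0$. The integral on the right may therefore be taken over $[0,\nu)$.

If $g(\xi_{\nu\wedge T_r^+}-r)>0$, then either $T_r^+\leq\nu$ or $\xi_\nu>r-K$. Since $Y_\nu\geq K'$, both cases imply $r\leq\overline\xi_\nu+K-K'$. Consequently,
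\[
\P[\overline\xi_\nu+K-K'\geq r]\geq g(-r)+\E\Big[\int_0^\nu m^-(\xi_u-r)\dd u\Big].
\]
This also holds for $r\leq0$. Indeed, the left-hand side is then $1$, and the integral vanishes because $\xi_u>-K+\varepsilon$ for $u<\nu$. Integrate over $r\in\R$ against $p\e^{pr}\dd r$ and use~\eqref{smoothed}.
\end{proof}

\begin{theorem}\label{levy}
Suppose that $\psi(p)>0$.
\begin{enumerate}
\item[(i)] We have $K^*<\infty$, and $S(D_K)=A(K)+c(K)J(D_K)$ for $0<K<K^*$.
\item[(ii)] Let $K>K^*$ and $0<\varepsilon<K-K^*$. There are stopping times $\nu_n$ of the natural filtration of $\xi$ such that $S(\nu_n)<\infty$, $J(\nu_n)\to\infty$ and
\[
S(\nu_n)\geq\e^{-p(K-K^*+2\varepsilon)}c(K)J(\nu_n).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Suppose that $K>0$ and $S(D_K)<\infty$. Then $J(D_K)<\infty$ by~\eqref{wald}. Since $Y_{D_K}\geq K$, identity~\eqref{wald} and Lemma~\ref{upper} give
\[
\e^{pK}\big(1+\psi(p)J(D_K)\big)\leq S(D_K)\leq A(1)+c(1)J(D_K).
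\]
Thus $\e^{pK}\leq\max\{A(1),c(1)/\psi(p)\}$, which proves that $K^*<\infty$.

For the same $K$, Lemma~\ref{lower} with $\nu=D_{K-\varepsilon}$ and $K'=K-\varepsilon$ gives
\[
\e^{2p\varepsilon}S(D_K)\geq A(K)+c(K)J(D_{K-\varepsilon}).
\]
As $\varepsilon\downarrow0$, the times $D_{K-\varepsilon}$ increase to a limit $D\leq D_K$. Quasi-left-continuity of $\xi$ gives $Y_D\geq K$, so $D=D_K$ almost surely. Hence $S(D_K)\geq A(K)+c(K)J(D_K)$, and Lemma~\ref{upper} gives the reverse inequality.

(ii) Put $K'=(K^*-\varepsilon)^+$. Then $S(D_{K'})<\infty$, also when $K^*=0$, because $D_0=0$. Define
\[
\nu_n=D_{K-\varepsilon}\wedge\inf\{u\geq n:Y_u\geq K'\}.
\]
If $\xi$ is killed by time $n$, then $\nu_n\leq n$. Otherwise let $\xi'=\xi_{n+\cdot}-\xi_n$, and mark the objects associated with $\xi'$ by a prime. We have $Y_{n+u}\geq Y'_u$, and so $\nu_n\leq n+D'_{K'}$. It follows that $\nu_n<\infty$ almost surely and
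\[
S(\nu_n)\leq S(n)\,S(D_{K'})<\infty.
\]
On the other hand, $S(\nu_n)\geq S(D_{K-\varepsilon}\wedge n)\to\infty$ since $K-\varepsilon>K^*$. Lemma~\ref{upper} now forces $J(\nu_n)\to\infty$. Finally, $Y_{\nu_n}\geq K'$ by right-continuity, so Lemma~\ref{lower} applies and yields the stated bound.
\end{proof}

\section{Proofs of main results}\label{proofs}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose first that $\psi(p)\leq0$. We claim that $S(n)/\E[\e^{p\xi_n}]=\e^{-n\psi(p)}S(n)$ tends to infinity. This is clear if $\psi(p)<0$. If $\psi(p)=0$, then $\e^{p\xi}$ is a non-negative martingale of mean one. Its limit is $0$, because a non-constant L\'evy process has no finite limit. It is therefore not uniformly integrable, and $S(n)\to\infty$. By Lemma~\ref{red1}(ii), $C_p=\infty$.

Now let $\psi(p)>0$. We have $c(K)=\psi(p)C(K)$, and $A(K)=C(K)-B(K)$ by~\eqref{transform}. So, by~\eqref{wald},
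\begin{equation}\label{convert}
A(K)+c(K)J(\nu)=C(K)\E[\e^{p\xi_\nu}]-B(K)\qquad\text{whenever $S(\nu)<\infty$.}
\end{equation}
Let $\tau$ be bounded and $\nu=\varphi(\tau)$. Then $J(\nu)<\infty$ by Lemma~\ref{red1}(i), and hence $S(\nu)<\infty$ by Lemma~\ref{upper}. These two lemmas and~\eqref{convert} prove~\eqref{family}. The case of equality, and the finiteness of $K^*$, follow from Theorem~\ref{levy}(i). As $B(K)\geq0$, we obtain $C_p\leq C(K)$ for every $K>0$.

For $K>K^*$, Lemma~\ref{red1}(ii), identity~\eqref{wald} and Theorem~\ref{levy}(ii) give
\[
C_p\geq\liminf_{n\to\infty}\frac{S(\nu_n)}{1+\psi(p)J(\nu_n)}\geq\e^{-p(K-K^*+2\varepsilon)}C(K).
\]
Letting $\varepsilon\downarrow0$, we find that $C_p\leq C(K)\leq\e^{p(K-K^*)}C_p$ for all $K>K^*$. This proves both expressions for $C_p$.
\end{proof}

The lower bounds above use only stopping times of the natural filtration of $\xi$. By Lemma~\ref{red2}, the best constants in~\eqref{problem1} and~\eqref{problem2} therefore equal the constant $C_p$ of the absorbed process, for every starting point. It remains to compute $C(K)$. From now on $k=\e^{-K}$. A linear change of time does not affect $C_p$, so we may normalise $Z$ as we please.

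\begin{proof}[Proof of Theorem~\ref{onesided}]
Normalise $Z$ so that its L\'evy density is $c_+x^{-1-\alpha}$ for $x>0$ and $c_-|x|^{-1-\alpha}$ for $x<0$, where $c_+=\Gamma(1+\alpha)\sin(\pi b)/\pi$ and $c_-=\Gamma(1+\alpha)\sin(\pi a)/\pi$. We use two known facts. First (\cite{CC,KP}; see also~\cite[Section~13.4]{Kyp}), $\xi$ has no Gaussian part, its L\'evy measure is the image of that of $Z$ on $(-1,\infty)$ under $x\mapsto\log(1+x)$, and
\begin{equation}\label{psistar}
\psi(\theta)=\frac{\Gamma(\alpha-\theta)\Gamma(1+\theta)}{\Gamma(\theta-a)\Gamma(1+a-\theta)},\qquad0<\theta<\alpha.
\end{equation}
In particular, $\psi(p)>0$ if and only if $p>a$. Second, by Rogozin's formula~\cite{Rog}, the process $Z$ started from $x\in(0,1)$ leaves $[0,1]$ upwards with probability $P[V\leq x]$, where $V$ has density proportional to $t^{a-1}(1-t)^{b-1}$ on $(0,1)$. By translation and scaling,
\[
h_K(\log x)=P[k+(1-k)V\leq x],\qquad x>0,\ x\notin\{k,1\}.
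\]

Suppose that $b<1$. By Lemma~\ref{condenser}, the density of $\mu_K^-$ at $z=\log x$, $0<x<k$, is
\begin{align*}
x^\alpha\int_k^\infty\frac{c_+\,h_K(\log y)}{(y-x)^{1+\alpha}}\dd y
&=\frac{c_+}{\alpha}\,x^\alpha\,E\big[\big((1-x)V+(k-x)(1-V)\big)^{-\alpha}\big]\\
&=\frac{c_+}{\alpha}\,x^\alpha(1-x)^{-a}(k-x)^{-b}.
\end{align*}
The last step is the beta identity $E[(sV+t(1-V))^{-a-b}]=s^{-a}t^{-b}$ for $s,t>0$. There is no atom at $-K$: since $\alpha<1+a$, Lemma~\ref{noatom} applies with $s=a$ and any $\beta\in(\alpha\vee1,1+a)$. Using $c_+/\alpha=\Gamma(\alpha)/(\Gamma(b)\Gamma(1-b))$ and Euler's integral, we obtain
\begin{align}
\tilde\mu_K^-(p)&=\frac{c_+}{\alpha}\int_0^kx^{\alpha-p-1}(1-x)^{-a}(k-x)^{-b}\dd x\notag\\
&=\frac{\Gamma(\alpha)\Gamma(\alpha-p)}{\Gamma(b)\Gamma(1+a-p)}\,k^{a-p}\,\hyp(a,\alpha-p;1+a-p;k).\label{muhyp}
\end{align}

Suppose that $b=1$. There are no positive jumps, so $\mu_K^-$ is a point mass at $-K$, and $\psi(\theta)=\Gamma(1+\theta)/\Gamma(\theta-a)$ for all $\theta>0$. Multiplying~\eqref{transform} by $\e^{-\theta K}$ shows that the mass is
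\begin{equation}\label{mass}
\lim_{\theta\to\infty}\psi(\theta)\int_0^\infty\e^{-\theta u}h_K(u-K)\dd u.
\end{equation}
Here $\psi(\theta)\sim\theta^{1+a}$ as $\theta\to\infty$, and $h_K(u-K)\sim(ku/(1-k))^a$ as $u\downarrow0$. The limit is therefore $\Gamma(\alpha)k^a(1-k)^{-a}$. Since $1+a-p=\alpha-p$, formula~\eqref{muhyp} holds in this case as well.

For $a<p<\alpha$, \eqref{psistar} and~\eqref{muhyp} now give
\begin{equation}\label{Chyp}
C(K)=\frac{\Gamma(\alpha)\Gamma(p-a)}{\Gamma(b)\Gamma(p)}\,k^{a-p}\,\hyp(a,\alpha-p;1+a-p;k).
\end{equation}
Write the hypergeometric function as $\sum_n\gamma_nk^n$. As $-1<a-p<0$, the coefficients $\gamma_n$ are positive, and they are of exact order $n^{\alpha-2}$. The derivative of~\eqref{Chyp} in $k$ has the sign of
\[
\sum_{n\geq0}(n+a-p)\gamma_nk^n=(a-p)\,\hyp(a,\alpha-p;a-p;k).
\]
This series increases strictly from $a-p<0$ to $+\infty$ on $(0,1)$. It therefore has exactly one root $k_*$, at which~\eqref{Chyp} is minimal.
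\end{proof}

\begin{proof}[Proof of Theorem~\ref{isotropic}]
We use the Wiener--Hopf factorisation of $\xi$, found in~\cite{CPP} for $\alpha<d$ and in~\cite{KPW} for $d=1$; see also~\cite{KypBall}. If $Z$ has characteristic exponent $|\cdot|^\alpha$, then $\xi$ is unkilled and
\begin{equation}\label{WH}
\psi(\theta)=-2^\alpha\kappa(-\theta)\kappa(\theta+\delta),\qquad-d<\theta<\alpha.
\end{equation}
Its ascending and descending ladder height processes have Laplace exponents $\kappa$ and $\kappa(\cdot+\delta)$. It drifts to $+\infty$ if $\delta>0$ and to $-\infty$ if $\delta<0$. For $0<p<\alpha$, formula~\eqref{WH} shows that $\psi(p)>0$ if and only if $p>\lambda_0$. This proves the first assertion, and we assume $\lambda_0<p<\alpha$ from now on.

\medskip\noindent\textbf{The case $\alpha\neq d$.}
We alternate the two one-sided passage problems, a device used for interval problems in~\cite{Rog,KKP}. The ladder renewal measures are given by
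\begin{equation}\label{pf}
\frac1{\kappa(\lambda)}=\sum_{n\geq0}\frac{u_n}{\lambda+\lambda_n},\qquad\lambda>-\lambda_0.
\end{equation}
For $\lambda_0=0$ this follows by expanding $(1-t)^{\alpha/2-1}$ in the beta integral for $\Gamma(\lambda/2)/\Gamma((\lambda+\alpha)/2)$. For $\lambda_0>0$, multiply that expansion by $\lambda/(\lambda+\lambda_0)$ and take partial fractions term by term; $u_0$ is the residue at $-\lambda_0$. Thus the ascending and descending renewal densities are $\sum_nu_n\e^{-\lambda_nx}$ and $\sum_nu_n\e^{-(\lambda_n+\delta)x}$.

Define
\[
\cP f(z)=\E_z[f(\xi_{T^+});T^+<\infty],\qquad\cQ f(z)=\E_z[f(\xi_{T^-});T^-<\infty].
\]
The operator $\cP$ reads only the values of $f$ on $[0,\infty)$, and $\cQ$ only those on $(-\infty,-K]$. Let $H$ be a possibly killed subordinator with exponent $\kappa$ and renewal measure $U$, and let $T$ be its passage time above $y>0$. The strong Markov property gives
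\[
E[\e^{-\lambda H_T};\ \text{$H$ passes $y$ before being killed}]=\kappa(\lambda)\int_{(y,\infty)}\e^{-\lambda x}U({\rm d}x)
\]
for $\lambda\geq0$ with $\kappa(\lambda)>0$. Apply this to both ladder height processes. With $e_n(z)=\e^{\lambda_nz}$ and $\hat e_n(z)=\e^{-(\lambda_n+\delta)(z+K)}$, we find
\begin{equation}\label{PQ}
\begin{aligned}
\cP\hat e_m&=k^{\delta/2}\sum_nM_{nm}e_n&&\text{on }(-\infty,0),\\
\cQ e_m&=k^{-\delta/2}\sum_nM_{nm}\hat e_n&&\text{on }(-K,\infty).
\end{aligned}
\end{equation}

Now put $F=\sum_{j\geq0}(\cP\cQ)^j\cP1$ and $G=\cQ F$, so that $F=\cP(1+G)$. On $(-\infty,-K]$, the function $\cP\cQ1$ is bounded both by $\P_0[T^-<\infty]$ and by $\P_{-K}[T^+<\infty]$. One of these is less than $1$, because $\xi$ drifts to $+\infty$ or to $-\infty$. Hence the series converges geometrically, and $F$ and $G$ are bounded. If $\delta>0$ then $\cP1=e_0$, and if $\delta<0$ then $1=\hat e_0$. In both cases~\eqref{PQ} and Tonelli's theorem give
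\[
F=\sum_nv_n(k)e_n\qquad\text{on }(-\infty,0).
\]
In particular, $\sum_nv_n(k)<\infty$.

The strong Markov property at $T^+\wedge T^-$, applied to $F=\cP(1+G)$ and $G=\cQ F$, shows that $F-G=h_K$. By Lemma~\ref{gen}(i), applied to $\pm F$ and $\pm G$, we have $LF=0$ on $(-\infty,0)$ and $LG=0$ on $(-K,\infty)$. It follows that
\begin{equation}\label{LG}
LG=-\mu_K^-.
\end{equation}

Take $\theta$ in the non-empty interval $(-\lambda_0-\delta,\lambda_0)$. Since $\cQ e_n=e_n$ on $(-\infty,-K)$, formulas~\eqref{PQ} and~\eqref{pf} give
\begin{align*}
\widetilde{\cQ e_n}(\theta)&=k^{\lambda_n-\theta}\Big(\frac1{\lambda_n-\theta}+\sum_m\frac{w_nu_m}{(\lambda_n+\lambda_m+\delta)(\theta+\lambda_m+\delta)}\Big)\\
&=\frac{k^{\lambda_n-\theta}}{\lambda_n-\theta}\Big(1+\frac{w_n}{\kappa(\theta+\delta)}-\frac{w_n}{\kappa(\lambda_n+\delta)}\Big)
=\frac{w_nk^{\lambda_n-\theta}}{(\lambda_n-\theta)\kappa(\theta+\delta)}.
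\end{align*}
We have $G=\sum_nv_n(k)\cQ e_n$, and the sequence $w_nk^{\lambda_n}$ is bounded, so $\tilde G(\theta)<\infty$. From~\eqref{LG}, Lemma~\ref{gen}(ii) and~\eqref{WH} we conclude that
\[
\tilde\mu_K^-(\theta)=-\psi(\theta)\tilde G(\theta)=2^\alpha\kappa(-\theta)\sum_n\frac{v_n(k)w_nk^{\lambda_n-\theta}}{\lambda_n-\theta}.
\]
Both ends of this identity are analytic in $\{{\rm Re}\,\theta<\alpha\}$. On the left this follows from Lemma~\ref{condenser}. On the right, the pole at $\lambda_0$ is cancelled by the zero of $\kappa(-\theta)$, and $\lambda_n\geq2>\alpha$ for $n\geq1$. The identity therefore holds at $\theta=p$. Multiplying by $p/\psi(p)$ gives the stated formula.

\medskip\noindent\textbf{The case $\alpha=d=1$.}
Here~\eqref{WH} reads $\psi(p)=p\tan(\pi p/2)$. The Cauchy process is the trace on $\R$ of Brownian motion reflected in the upper half-plane~\cite{Spi}. Let $\omega(w)$ be the probability that this Brownian motion, started from $w$, hits $\R\setminus(-1,1)$ before $[-k,k]$. Since points are polar, $h_K(\log x)=\omega(x)=\omega(-x)$ for $x>0$.

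The Schwarz--Christoffel map $\Phi(w)=\int_0^w((k^2-t^2)(1-t^2))^{-1/2}\dd t$ sends the half-plane onto a rectangle of height
\[
\ell_k=\int_k^1\big((t^2-k^2)(1-t^2)\big)^{-1/2}\dd t.
\]
It sends $[-k,k]$ to the bottom side, $\R\setminus(-1,1)$ to the top side, and the two remaining intervals to the vertical sides. By conformal invariance, $\omega={\rm Im}\,\Phi/\ell_k$.

The bounded harmonic function $\omega$ is the Poisson integral of its boundary values. So, by Lemma~\ref{condenser}, the density of $\mu_K^-$ at $z=\log x$, $0<x<k$, is
\[
\frac x\pi\int_\R\frac{\omega(t)}{(t-x)^2}\dd t=x\lim_{y\downarrow0}\frac{\omega(x+{\rm i}y)}{y}=\frac{x\,\Phi'(x)}{\ell_k}.
\]
Lemma~\ref{noatom}, with $s=1/2$ and $\beta=5/4$, excludes an atom at $-K$. Hence $\tilde\mu_K^-(p)=\ell_k^{-1}\int_0^kx^{-p}\Phi'(x)\dd x$, and the formula follows.
\end{proof}

\section{Examples}\label{examples}

We finish with two situations in which the constant simplifies. The first contains the known results for continuous paths.

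Recall that a spectrally negative L\'evy process with non-monotone paths, possibly killed, has a scale function $W$. This is the continuous increasing function on $[0,\infty)$ whose Laplace transform is $1/\psi(\theta)$ for large $\theta$. It satisfies $h_K(z)=W(z+K)/W(K)$ for $-K\leq z\leq0$; see~\cite[Theorem~8.1]{Kyp}.

\begin{cor}\label{scale}
Suppose that $\xi$ has non-monotone paths and that $0<\psi(p)<\infty$.
\begin{enumerate}
\item[(i)] If $\xi$ has no positive jumps, then
\[
C_p=\frac{p}{\psi(p)\,\sup_{K>0}\e^{-pK}W(K)}.
\]
\item[(ii)] If $\xi$ is unkilled and has no negative jumps, let $\hat W$ be the scale function of $-\xi$. Then $C_p=\e^{pK_0}$, where $K_0$ is the unique solution of $\psi(p)\int_0^{K_0}\e^{pr}\hat W(r)\dd r=1$.
\end{enumerate}
\end{cor}

\begin{proof}
(i) As in the proof of Theorem~\ref{onesided}, $\mu_K^-$ is a point mass at $-K$ of size~\eqref{mass}. The integral in~\eqref{mass} differs from $1/(\psi(\theta)W(K))$ by an exponentially small term, and $\psi(\theta)=O(\theta^2)$. The mass is therefore $1/W(K)$, and $C(K)=p\e^{pK}/(\psi(p)W(K))$.

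(ii) The function $z\mapsto1-h_K(-K-z)$ is the exit probability associated with $-\xi$. The argument in (i) thus shows that $\mu_K^+$ is a point mass at $0$ of size $1/\hat W(K)$. Also, $h_K(-r)=1-\hat W(r)/\hat W(K)$ for $0\leq r\leq K$. Hence
\[
C(K)=A(K)+\frac{p}{\psi(p)\hat W(K)}=\e^{pK_0}+p\int_{K_0}^K\e^{pr}\Big(1-\frac{\hat W(r)}{\hat W(K)}\Big)\dd r.
\]
As $\hat W$ is increasing, the last term is non-negative whether $K>K_0$ or $K<K_0$.
\end{proof}

\begin{rem}
A Bessel process of dimension $d\neq2$ has $\psi(\theta)=\theta(\theta+d-2)/2$ and $W(x)=2(1-\e^{-(d-2)x})/(d-2)$. The supremum in Corollary~\ref{scale}(i) is attained when $\e^{-(d-2)K}=p/(p+d-2)$, and we recover Pedersen's constant~\eqref{bessel}. For $d=1$ this is Doob's constant $(p/(p-1))^p$.
\end{rem}

The second example concerns $p=1$, where Doob's inequality fails for Brownian motion.

\begin{cor}\label{L1}
Let $Z$ be a strictly $\alpha$-stable process with $1<\alpha<2$ and $Z_0=0$. If $Z$ has negative jumps, then for all bounded stopping times $\tau$,
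\[
E\Big[\sup_{t\leq\tau}Z_t\Big]\leq\frac{\Gamma(\alpha)\,\Gamma(1-a)\,b^{\,b}}{2\,\Gamma(b)\,(1-a)^{1-a}(\alpha-1)^{\alpha-1}}\;E|Z_\tau|,
\]
and the constant is best possible. If $Z$ has no negative jumps, no finite constant exists.
\end{cor}

\begin{proof}
Since $Z$ is a martingale, $E[Z_\tau^+]=\frac12E|Z_\tau|$. By Theorem~\ref{onesided}, a finite constant exists exactly when $a<1$. In that case $\hyp(a,\alpha-1;a;k)=(1-k)^{1-\alpha}$, so~\eqref{Chyp} becomes
\[
C(K)=\frac{\Gamma(\alpha)\Gamma(1-a)}{\Gamma(b)}\,k^{a-1}(1-k)^{1-\alpha}.
\]
Since $(1-a)+(\alpha-1)=b$, the minimum is attained at $k_*=(1-a)/b$.
\end{proof}

\begin{rem}
For the symmetric $3/2$-stable process and $p=1$, we have $k_*=1/3$, and the best constant in~\eqref{problem1} is $4.226\ldots$. For the two-sided inequality~\eqref{problem2}, a numerical truncation of the series in Theorem~\ref{isotropic} gives the approximate value $2.70$.
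\end{rem}

\end{document}
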